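\documentclass[paper=a4,fontsize=10pt,DIV=12,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\addtokomafont{sectioning}{\rmfamily}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{plainproblem}[theorem]{Problem}
\newcommand{\problem}[3]{\begin{plainproblem}#1\\
  \emph{Input:} #2\\ \emph{Question:} #3\end{plainproblem}}
\newcommand{\miniheading}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\NP}{\textsf{\upshape NP}}
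\newcommand{\Reg}{\textup{\textsc{Regular-Subgroup}}}
\newcommand{\Rep}{\textup{\textsc{Representability}}}
\newcommand{\form}[1]{\langle #1\rangle}

\title{The Complexity of Finding Regular Subgroups\\ in Permutation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the complexity of two problems that ask for a subgroup of a
prescribed kind.
\begin{enumerate}
\item Given generators of a transitive permutation group of degree~$n$, does
the group contain a regular subgroup? This question underlies the recognition of
Cayley graphs, and it is known to be solvable in polynomial time if the subgroup
has to be cyclic. We prove that it is \NP-complete, even for $2$-groups. For
prime power degrees $n=p^r$ we obtain a dichotomy: the problem is solvable in
polynomial time for $r\le3$ and is \NP-complete for every fixed $r\ge4$. It is
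also \NP-complete if the subgroup has to be a product of two cyclic groups.
Moreover, it is \NP-hard to approximate the least order of a transitive subgroup
within a factor of~$2^{n^{1/4}}$.
\item Given a graph, does a group~$K$ act nontrivially on it? For solvable
groups this is known to be equivalent to Graph Isomorphism. The gadget behind
our main result shows that it is \NP-complete for every fixed nonabelian finite
simple group~$K$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A permutation group $R\le\Sym(\Omega)$ is \emph{regular} if for any two points
of~$\Omega$ exactly one element of~$R$ maps the first to the second.
Equivalently, $R$~is transitive and $|R|=|\Omega|$. The number $n=|\Omega|$ is
the \emph{degree} of the group. Our main subject is the following problem.

\problem{\Reg}{Generators of a transitive permutation group $G\le S_n$}
{Does $G$ have a regular subgroup?}

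The problem is in \NP, since a regular subgroup has only $n$~elements and
membership in~$G$ can be tested in polynomial time~\cite{Luks}.

A graph~$X$ is a Cayley graph if and only if $\Aut(X)$ has a regular
subgroup~\cite{Sab}. The complexity of recognizing Cayley graphs is listed as
unresolved by Fiala, Klav\'ik, Kratochv\'il and Nedela~\cite{FKKN}.
Polynomial-time algorithms are known for Cayley graphs over cyclic
groups~\cite{EP}, over abelian groups of order~$4p$~\cite{NedPon}, and over
$\Z_p\times\Z_{p^k}$ with $p\in\{2,3\}$~\cite{Rya}. They first compute a suitable
subgroup of~$\Aut(X)$ and then search it for regular subgroups. This raises the
question whether the second step is easy for all permutation groups.

For cyclic subgroups it is: Muzychuk and Ponomarenko~\cite{MP} list the regular
cyclic subgroups of any permutation group, up to conjugacy, in polynomial time.
Beyond the cyclic case, Evdokimov, Muzychuk and Ponomarenko~\cite{EMP} found
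groups of degree~$p^3$ with at least $p^{p-2}$ conjugacy classes of regular
elementary abelian subgroups. This rules out listing, but it says nothing about
deciding existence. The closest \NP-hardness result we know is due to
Lubiw~\cite{Lub} and concerns fixed-point-free automorphisms of order~$2$, that
is, semiregular subgroups with $n/2$ orbits. To our knowledge, neither a
polynomial-time algorithm nor \NP-hardness was known for \Reg.

We show that \Reg\ is \NP-complete, even if $G$~is a $2$-group; see
Section~\ref{sec:two}. In Section~\ref{sec:four} we locate the point where
hardness begins. For degree~$p^r$, with the prime~$p$ varying, the problem is
\NP-complete for each fixed $r\ge4$ and is solvable in polynomial time for
$r\le3$. In particular, it is still easy in the degree of the examples
from~\cite{EMP}. It is also \NP-complete to decide whether there is a regular
subgroup isomorphic to $\Z_N\times\Z_N$, where $n=N^2$. So the tractability of the
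cyclic case does not extend to abelian groups of rank two, unless
$\textsf{P}=\NP$. Our negative instances do not even have transitive subgroups of
moderate order; see Corollary~\ref{cor:approx}.

These results are about groups given by generators. We do not realize the hard
groups as full automorphism groups of graphs on the same points, and so we do not
prove that recognizing Cayley graphs is \NP-hard.

\miniheading{Representing groups on graphs.}
Dutta and Kurur~\cite{DK} introduced a related problem, which we state for a
fixed finite group~$K$.

\problem{$K$-\Rep}{A graph $X$}
{Is there a nontrivial homomorphism from $K$ to $\Aut(X)$?}

They proved that the version with a solvable group~$K$ as part of the input is
Turing equivalent to Graph Isomorphism, and left nonsolvable groups
unclassified. We show that $K$-\Rep\ is \NP-complete for every nonabelian finite
simple group~$K$. This is the simplest use of our gadget, so we present it first;
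see Section~\ref{sec:gadget}.

\miniheading{Linear gadgets that multiply.}
Our reductions are related to the work of Arvind, Fuhlbr\"uck, K\"obler, Kuhnert and
Rattan~\cite{AFKKR} on bases and vertex individualization. They encode a formula
in a $2$-group that has a separate coordinate for each clause. They also exploit
that the gadget of Cai, F\"urer and Immerman~\cite{CFI}, which is linear from the
viewpoint of automorphisms, acts as an \textsc{and} gate for color refinement. We
follow them in encoding a formula in a group, but read an \textsc{and} from the square or the commutator of
group elements. Commutators were used for a similar purpose by Goldmann and
Russell~\cite{GR} in their study of equations over nilpotent groups.

The encodings in~\cite{AFKKR} have many orbits, while we can afford only one. The
new step is to store the coordinates as the leading coefficients of polynomials.
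Translations change only the lower-order terms, so a transitive group can move
all points without mixing the constraints. The regular subgroups in our positive
instances are conjugates of translation groups under polynomial maps. Such
conjugates are familiar from work on the Cayley isomorphism
property~\cite{Muz,Som}.

\section{Prescribed groups of graph automorphisms}\label{sec:gadget}

All our reductions start from the following \NP-complete problem~\cite{Sch}.

\problem{\textsc{Positive 1-in-3-SAT}}
{A nonempty set $F$ of clauses, each a triple $(i,j,l)$ of distinct variables
from $\{1,\dots,m\}$}
{Is there $\chi\in\{0,1\}^m$ that sets exactly one variable of each clause
to~$1$?}

We call $F$ \emph{satisfiable} if the answer is yes, and we assume that every
variable occurs in a clause. For every prime~$p$, a clause $(i,j,l)$ is satisfied
by $\chi\in\{0,1\}^m$ if and only if
\begin{equation}\label{eq:clause}
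  \chi_i+\chi_j+\chi_l=1\quad\text{and}\quad\chi_i\chi_j=0\qquad\text{in }\F_p.
\end{equation}
Indeed, the second equation allows at most two ones, and then the first allows
exactly one.

\begin{theorem}\label{th:rep}
For every nonabelian finite simple group~$K$, the problem $K$-\Rep\ is
\NP-complete.
\end{theorem}

\begin{proof}
Membership in \NP\ is clear. For hardness, we first build a vertex-colored
graph~$Y$ from~$F$. It has a color class $P_i=\{v_i^0,v_i^1\}$ for each
$i\in\{0,\dots,m\}$, and two gadgets for each clause $(i,j,l)$.
\begin{itemize}
\item The \emph{parity gadget} is the Cai--F\"urer--Immerman gadget on
$P_0,P_i,P_j,P_l$. It is a color class consisting of the eight vectors
$(\epsilon_0,\epsilon_i,\epsilon_j,\epsilon_l)\in\F_2^4$ of even weight. Each
vector is adjacent to $v_t^{\epsilon_t}$ for $t\in\{0,i,j,l\}$.
\item The \emph{product gadget} has two color classes: the four points
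$(\alpha,\gamma)\in\F_2^2$ and the four lines $\gamma=\beta\alpha+\beta'$. Each
point is adjacent to the lines through it and to~$v_i^\alpha$. Each line of
slope~$\beta$ is adjacent to~$v_j^\beta$.
\end{itemize}
The product gadget is the Cai--F\"urer--Immerman gadget on three pairs, with two
of the pairs merged into one color class. Its points and lines form an
$8$-cycle. The eight color-preserving automorphisms of this cycle act on the
points by
\begin{equation}\label{eq:gadget}
  (\alpha,\gamma)\mapsto(\alpha+a,\ \gamma+b\alpha+c),\qquad a,b,c\in\F_2.
\end{equation}
This map adds $b$ to the slope of every line. Thus it goes with a flip of~$P_i$
exactly if $a=1$, and with a flip of~$P_j$ exactly if $b=1$. Its square is
$(\alpha,\gamma)\mapsto(\alpha,\gamma+ab)$. Note that $\Aut(Y)$ is a $2$-group,
as it induces a $2$-group on each pair and on each gadget.

\begin{claim}\label{cl:inv}
$Y$ has an automorphism of order~$2$ that flips~$P_0$ if and only if $F$~is
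satisfiable.
\end{claim}
Given such an automorphism, let $\chi_t=1$ if it flips~$P_t$ and $\chi_t=0$
otherwise. As $\chi_0=1$, the two gadgets of a clause enforce the two
equations~\eqref{eq:clause}. Conversely, let $\chi$ satisfy~$F$ and put
$\chi_0=1$. Flip the pairs according to~$\chi$, translate each parity gadget by
$(\chi_0,\chi_i,\chi_j,\chi_l)$, and apply~\eqref{eq:gadget} with
$(a,b,c)=(\chi_i,\chi_j,0)$ to each product gadget. This is an automorphism of
order~$2$, and the claim follows.

Now fix an involution $\iota\in K$. The graph~$X$ contains the vertex set~$K$,
with an arc of color~$g$ from $u$ to~$ug$ for all $u\in K$ and $g\ne1$. For each
coset $\{u,u\iota\}$ we choose a representative~$u$ and attach a copy of~$Y$,
identifying $v_0^0$ with~$u$ and $v_0^1$ with~$u\iota$. All copies use the same
colors. Colors and directions can be removed by standard gadgets without changing
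the abstract automorphism group~\cite{Fru}.

Every automorphism of~$X$ acts on~$K$ as a left multiplication. Every component
of $Y-P_0$ has a neighbor in~$P_0$, so the automorphism permutes the copies
of~$Y$ in the same way as their cosets. Hence we have a homomorphism
$\Aut(X)\to K$ whose kernel is a $2$-group.

Suppose that there is a nontrivial homomorphism $K\to\Aut(X)$. Its image is
isomorphic to~$K$, so it meets this kernel trivially and maps isomorphically
onto~$K$. Its element over~$\iota$ has order~$2$ and flips~$P_0$ in the copy
attached to $\{1,\iota\}$. By Claim~\ref{cl:inv}, $F$~is satisfiable.

Conversely, let $\sigma$ be as in Claim~\ref{cl:inv}. For a representative~$u$,
write $(u,y)$ for the vertex~$y$ in the copy attached to $\{u,u\iota\}$, and put
$(u\iota,y)=(u,y^\sigma)$. Since $\sigma^2=1$, the latter identity holds for all
$u\in K$, and $(u,v_0^0)=u$ for all~$u$. Therefore the maps
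$(u,y)\mapsto(gu,y)$, $g\in K$, are well defined and form a group of
automorphisms isomorphic to~$K$.
\end{proof}

\section{Regular subgroups of 2-groups}\label{sec:two}

In this section we let the parameters $a,b,c$ in~\eqref{eq:gadget} be
polynomials, so that one orbit carries all clauses at once. The preparations work
for every prime~$p$ and are used again in Section~\ref{sec:four}. We begin by
turning the clauses into linear conditions on a matrix of rank one.

\begin{lemma}\label{lem:matrix}
Let $p\ne3$ be a prime. Let $\cZ$ be the set of matrices
$(Z_{ij})_{0\le i,j\le m}$ over~$\F_p$ such that $Z_{00}=1$,
$Z_{i0}=Z_{0i}=Z_{ii}$ for all~$i$, and
\[
  Z_{i0}+Z_{j0}+Z_{l0}=1,\qquad Z_{ij}=0\qquad\text{for each clause }(i,j,l).
\]
Then $\cZ=Z^*+\cW$ for a matrix~$Z^*$ and a linear space~$\cW$ that can be
computed in polynomial time. The set~$\cZ$ contains a matrix of the form
$\xi\eta^{T}$ with $\xi,\eta\in\F_p^{m+1}$ if and only if $F$~is satisfiable.
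\end{lemma}

\begin{proof}
For $Z^*$ take $Z^*_{00}=1$, $Z^*_{i0}=Z^*_{0i}=Z^*_{ii}=1/3$ for $i\ge1$, and
zero elsewhere. The space~$\cW$ is the solution space of the corresponding
homogeneous system. If $\chi$ satisfies~$F$, take $\xi=\eta=(1,\chi)$.
Conversely, let $Z=\xi\eta^T\in\cZ$ and put $\chi_i=Z_{i0}$. As $Z_{00}=1$, we
have $Z_{ij}=Z_{i0}Z_{0j}=\chi_i\chi_j$. So $\chi_i^2=\chi_i$ for all~$i$,
and~\eqref{eq:clause} holds for all clauses.
\end{proof}

Let $V=\F_p^k$. Every function $V\to\F_p$ is given by a unique polynomial in
which all exponents are less than~$p$. Degrees, coefficients and derivatives of
a function refer to this polynomial, and $\cP_d$ is the space of functions of
degree at most~$d$. For $s\in V$ we write
\[
  a^s(u)=a(u+s),\qquad \Delta_sa=a^s-a,\qquad
  \partial_sa=\sum_i s_i\frac{\partial a}{\partial u_i}.
\]
Expanding monomials shows that
\begin{equation}\label{eq:taylor}
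  a\in\cP_d\quad\Longrightarrow\quad\Delta_sa\in\partial_sa+\cP_{d-2}.
\end{equation}
Let $\delta$ denote either the total degree or the degree in one fixed variable.
It is invariant under translations and satisfies
$\delta(ab)\le\delta(a)+\delta(b)$. Since all exponents are less than~$p$, each
$a$ with $\delta(a)\ge1$ has $\delta(\Delta_sa)=\delta(a)-1$ for some unit
vector~$s$. Hence, for $D\ge-1$,
\begin{equation}\label{eq:integrate}
  \delta(\Delta_sa)\le D\text{ for all }s\in V
  \quad\Longrightarrow\quad\delta(a)\le D+1.
\end{equation}

For $s\in V$ and functions $a,b,c$, let $[s;a,b,c]$ be the following permutation
of $\Omega=V\times\F_p^2$:
\[
  (u,\alpha,\gamma)\mapsto
  \bigl(u+s,\ \alpha+a(u),\ \gamma+b(u)\alpha+c(u)\bigr).
\]
We compose permutations from left to right. For $g=[s;a,b,c]$ and
$g'=[s';a',b',c']$ this gives
\begin{equation}\label{eq:product}
  gg'=[s+s';\ a+a'^s,\ b+b'^s,\ c+c'^s+a\,b'^s].
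\end{equation}
So these permutations form a $p$-group~$\Gamma$, and $g\mapsto s$ is a
homomorphism from $\Gamma$ to~$V$. For $R\le\Gamma$ we write $R_0$ for the kernel
of its restriction to~$R$. If $R$~is transitive, then $R$ maps onto~$V$ and
$|R|=|V|\,|R_0|$.

We need two consequences of~\eqref{eq:product}. First, the commutator
$gg'(g'g)^{-1}=[0;\bar a,\bar b,\bar c]$ is given by
\begin{equation}\label{eq:comm}
\begin{aligned}
  \bar a&=\Delta_sa'-\Delta_{s'}a,\qquad \bar b=\Delta_sb'-\Delta_{s'}b,\\
  \bar c&=\Delta_sc'-\Delta_{s'}c+a\,b'^s-a'b^{s'}-\bar a\,(b'+b^{s'}).
\end{aligned}
\end{equation}
To see this, compare $gg'$ with $[0;\bar a,\bar b,\bar c]\,g'g$. Second, the
inverse of $\varphi=[0;f,h,w]$ is $[0;-f,-h,fh-w]$, and therefore
\begin{equation}\label{eq:conj}
  \varphi^{-1}[s;a,0,c]\,\varphi
  =[s;\ a+\Delta_sf,\ \Delta_sh,\ c+a\,h^s+\Delta_sw-f\Delta_sh].
\end{equation}

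Our instances have the following form. Let $A,B,C$ be translation-invariant
linear spaces of functions with $1\in A\cap C$ and $AB\subseteq C$. Let
$\theta$ be a function with $\Delta_s\theta\in C$ for all~$s$. Writing $s_k$ for
the last coordinate of~$s$, put
\[
  G(A,B,C,\theta)=\{[s;a,b,c]\mid s\in V,\ a\in A,\ b\in B,\ c\in s_k\theta+C\}.
\]
By~\eqref{eq:product} this is a subgroup of~$\Gamma$. It is transitive, as it
maps onto~$V$ and contains $[0;1,0,0]$ and $[0;0,0,1]$. It is generated by the
elements $[s;0,0,s_k\theta]$ for unit vectors~$s$, together with $[0;a,0,0]$,
$[0;0,b,0]$ and $[0;0,0,c]$, where $a,b,c$ run through bases of $A,B,C$. Given
these bases, the generators can be written down in time polynomial
in~$|\Omega|$.

The next lemma lets us treat all small transitive subgroups together, whatever
their isomorphism type.

\begin{lemma}\label{lem:kernel}
Let $R\le\Gamma$ be transitive with $|R_0|\le p^j$. Suppose that
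$\delta(a),\delta(b)\le e$ for all $[s;a,b,c]\in R$. Then every
$[0;a',b',c']\in R_0$ satisfies
\[
  \deg a'<j,\qquad\deg b'<j,\qquad\delta(c')\le e+2j-1.
\]
\end{lemma}

\begin{proof}
Put $N_0=R_0$ and $N_{i+1}=[N_i,R]$. Since $R$~is a $p$-group, this series
decreases strictly until it reaches~$1$, so $N_j=1$. Let
$g'=[0;a',b',c']\in N_i$ and $s\in V$, and choose $g=[s;a,b,c]\in R$.
By~\eqref{eq:comm}, the group $N_{i+1}$ contains
\[
  [0;\ \Delta_sa',\ \Delta_sb',\ \Delta_sc'+\rho],\qquad\text{where }
  \rho=a\,b'^s-a'b-(\Delta_sa')(b'+b).
\]
Downward induction on~$i$, using~\eqref{eq:integrate}, first gives
$\deg a',\deg b'<j-i$. Each product in~$\rho$ therefore has one factor of degree
less than~$j$, and its other factor has $\delta$-degree at most~$e$. So
$\delta(\rho)\le e+j-1$. A second downward induction now gives
$\delta(c')\le(e+j-1)+(j-i)$. The lemma is the case $i=0$.
\end{proof}

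\begin{theorem}\label{th:two}
\Reg\ is \NP-complete, even for $2$-groups. It remains so if the regular
subgroup is required to be elementary abelian.
\end{theorem}

\begin{proof}
Let $p=2$, and take $Z^*$ and $\cW$ from Lemma~\ref{lem:matrix}. Choose the least
$e\ge4$ with $\binom{2e}{e}>m$. Let $V=\F_2^{2e}\times\F_2^{2e}\times\F_2$, with
coordinates $(x,y,t)$. As $\binom{2e}{e}\ge2^e$, the degree $|\Omega|=2^{4e+3}$
is polynomial in~$m$. Fix distinct monomials $\mu_0,\dots,\mu_m$ of degree~$e$ in
the variables~$x$, and distinct monomials $\nu_0,\dots,\nu_m$ of degree~$e$ in
the variables~$y$. For a matrix~$Z$ put
\[
  \form{Z}=\sum_{i,j}Z_{ij}\,\mu_i\nu_j .
\]
Let $A$ consist of the functions in~$\cP_e$ that depend only on $(x,t)$, and let
$B$ consist of those that depend only on $(y,t)$. Put
\[
  C=t\form{\cW}+\cP_{2e},\qquad\theta=t\form{Z^*}.
\]
We have $AB\subseteq\cP_{2e}$, and both $C$ and~$\theta$ lie in $\cP_{2e+1}$,
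which every $\Delta_s$ maps into~$\cP_{2e}$. So $G=G(A,B,C,\theta)$ is defined.
Two claims complete the proof.

\begin{claim}
If $F$ is satisfiable, then $G$ has a regular elementary abelian subgroup.
\end{claim}
Let $\xi\eta^T\in\cZ$. Put $f_0=\sum_i\xi_i\mu_i$ and $h_0=\sum_j\eta_j\nu_j$,
and let $f=tf_0$, $h=th_0$ and $\varphi=[0;f,h,0]$. The elements $[s;a,0,c]$ with
constant $a$ and~$c$ form the regular elementary abelian group~$T$ of all
translations of~$\Omega$. We check with~\eqref{eq:conj} that
$\varphi^{-1}T\varphi\le G$. Clearly $a+\Delta_sf\in A$, $\Delta_sh\in B$ and
$c+ah^s\in\cP_{2e}$. Furthermore $\Delta_sh=s_kh_0^s+t\Delta_sh_0$, where $s_k$
is the $t$-coordinate of~$s$. Since $t^2=t$, we get
\[
  f\Delta_sh=s_k\,tf_0h_0^s+tf_0\Delta_sh_0
  \equiv s_k\,t\form{\xi\eta^T}\pmod{\cP_{2e}}.
\]
The right-hand side lies in $s_k\theta+C$, which proves the claim.

\begin{claim}
If $G$ has a regular subgroup~$R$, then $F$ is satisfiable.
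\end{claim}
Here $|R_0|=4$. Choose $g=[s;a,b,c]\in R$ with $s=(0,0,1)$. Then
$c\in t\form{Z}+\cP_{2e}$ for some $Z\in\cZ$. By~\eqref{eq:product},
\[
  g^2=[0;\ \Delta_sa,\ \Delta_sb,\ \Delta_sc+a\,b^s]\in R_0 .
\]
Lemma~\ref{lem:kernel}, with $j=2$ and the total degree, shows that
$\Delta_sc+ab^s$ has degree at most $e+3<2e$. So its coefficient at $\mu_i\nu_j$
is zero for all $i,j$. The coefficient of $\mu_i\nu_j$ in $\Delta_sc$
is~$Z_{ij}$. A monomial in $(x,t)$ and a monomial in $(y,t)$ have product
$\mu_i\nu_j$ only if they are $\mu_i$ and~$\nu_j$. Hence the coefficient of
$\mu_i\nu_j$ in $ab^s$ is $\xi_i\eta_j$, where $\xi_i$ is the coefficient
of~$\mu_i$ in~$a$ and $\eta_j$ is that of~$\nu_j$ in~$b^s$. Thus
$Z=\xi\eta^T$, and $F$~is satisfiable by Lemma~\ref{lem:matrix}.
\end{proof}

\section{Groups of prime power degree}\label{sec:four}

The groups of Theorem~\ref{th:two} use a logarithmic number of variables. For a
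large prime, two variables offer enough monomials. We now use a commutator in
place of a square, and the product of two polynomials is replaced by their
Jacobian.

\begin{theorem}\label{th:four}
From an instance~$F$ with $m$~variables one can compute in polynomial time a
prime $p=\Theta(m^2)$ and generators of a transitive $p$-group~$G$ of
degree~$p^4$ with the following properties.
\begin{enumerate}
\item If $F$ is satisfiable, then $G$ has a regular subgroup isomorphic
to~$\Z_p^4$ and one isomorphic to $\Z_{p^2}\times\Z_{p^2}$.
\item If $F$ is not satisfiable, then every transitive subgroup of~$G$ has order
greater than $p^{2+p/16}$, and none of them is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $M=m+1$, $q=3M(M+2)$ and $d=4q$. Choose a prime~$p$ with $2d<p<4d$, and take
$Z^*$ and $\cW$ from Lemma~\ref{lem:matrix}. For $0\le i,j\le m$ let
\[
  I_i=3(i+1),\qquad J_j=3M(j+2).
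\]
These numbers are multiples of~$3$ with $3\le I_i<J_j$. The sums $I_i+J_j$ are
pairwise distinct and at most~$q$. Let $V=\F_p^2$, with coordinates $(x,y)$, and
define
\begin{gather*}
  \mu_i=x^{I_i}y^{d-I_i},\qquad\nu_j=x^{J_j}y^{d-J_j},\\
  \form{Z}=\sum_{i,j}Z_{ij}\,\frac{d(J_j-I_i)}{I_i+J_j}\,
  x^{I_i+J_j}\,y^{2d-1-I_i-J_j}.
\end{gather*}
The numbers $d$, $J_j-I_i$ and $I_i+J_j$ are all nonzero modulo~$p$.

Let $A_1$ be the span of all $\partial_x\mu_i$ and $\partial_y\mu_i$, and let
$B_1$ be the span of all $\partial_x\nu_j$ and $\partial_y\nu_j$. Let $\cX$ and
$\cY$ be the spaces of functions of $x$ alone and of $y$ alone. Let $\cQ$ be the
space of functions with $\deg_y\le d$. We set
\begin{align*}
  A&=A_1+\cP_{d-2}+\cX, & B&=B_1+\cP_{d-2},\\
  C_0&=\cP_{2d-2}+\cQ+\cY, & C&=\form{\cW}+C_0,\qquad\theta=\form{Z^*}.
\end{align*}
The spaces $\cX,\cY,\cQ$ are translation-invariant. Each $\Delta_s$ maps $A_1$
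and $B_1$ into $\cP_{d-2}$, and maps every $\form{Z}$ into $\cP_{2d-2}$. Also
$AB\subseteq\cP_{2d-2}+\cQ$. So $G=G(A,B,C,\theta)$ is defined.

\begin{claim}
If $F$ is satisfiable, then $G$ has the two regular subgroups stated.
\end{claim}
Let $\xi\eta^T\in\cZ$ and put
\[
  f=\sum_i\xi_i\mu_i,\qquad h=\sum_j\eta_j\nu_j,\qquad
  w=\sum_{i,j}\xi_i\eta_j\,\frac{J_j}{I_i+J_j}\,\mu_i\nu_j .
\]
These polynomials have degree at most $2d<p$. Termwise differentiation gives
\begin{equation}\label{eq:w}
  \partial_xw-f\,\partial_xh=0,\qquad
  \partial_yw-f\,\partial_yh=\form{\xi\eta^T},
\end{equation}
where the second identity uses $J(2d-I-J)-(d-J)(I+J)=d(J-I)$.

Let $\varphi=[0;f,h,w]$, and consider any $[s;a,0,c]$ with $a\in\cX$ and
$c\in\cY$. By~\eqref{eq:taylor} we have $a+\Delta_sf\in A$ and $\Delta_sh\in B$.
Moreover $c+ah^s\in\cY+\cQ$. By~\eqref{eq:taylor} and~\eqref{eq:w},
\[
  \Delta_sw-f\Delta_sh\equiv\partial_sw-f\,\partial_sh
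  =s_2\form{\xi\eta^T}\pmod{\cP_{2d-2}}.
\]
Hence $\varphi^{-1}[s;a,0,c]\,\varphi\in G$ by~\eqref{eq:conj}.

It remains to find the two regular groups among the elements $[s;a,0,c]$ just
considered. Constant $a$ and~$c$ give the translation group of~$\Z_p^4$. Next,
view $x$ and~$y$ as integers in $\{0,\dots,p-1\}$ and identify
$(x,y,\alpha,\gamma)$ with $(x+p\alpha,\,y+p\gamma)\in\Z_{p^2}\times\Z_{p^2}$.
Under a translation of this group, the carry into~$\alpha$ depends only on~$x$,
and the carry into~$\gamma$ depends only on~$y$. So these translations also have
the required form. This proves the claim.

\begin{claim}\label{cl:sound}
If $G$ has a transitive subgroup~$R$ of order at most $p^{q+2}$, then $F$~is
satisfiable.
\end{claim}
Here $|R_0|\le p^q$. Choose $g=[(1,0);a,b,c]$ and $g'=[(0,1);a',b',c']$ in~$R$.
Then
\[
  c\in\form{W}+C_0,\qquad c'\in\form{Z}+C_0
  \qquad\text{for some }W\in\cW\text{ and }Z\in\cZ.
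\]
Let $[0;\bar a,\bar b,\bar c]\in R_0$ be the commutator from~\eqref{eq:comm}.
Lemma~\ref{lem:kernel}, with $\delta=\deg_y$, $e=d-1$ and $j=q$, yields
\begin{equation}\label{eq:small}
  \deg\bar a<q,\qquad\deg\bar b<q,\qquad\deg_y\bar c\le6q-2 .
\end{equation}

We first determine the leading parts of $a$ and~$a'$. Modulo $\cP_{d-2}+\cX$,
write
\[
  a\equiv\sum_i(\xi_i\,\partial_x\mu_i+\zeta_i\,\partial_y\mu_i),\qquad
  a'\equiv\sum_i(\xi'_i\,\partial_y\mu_i+\zeta'_i\,\partial_x\mu_i).
\]
By~\eqref{eq:taylor} and~\eqref{eq:comm},
\[
  \bar a\equiv\sum_i\bigl((\xi'_i-\xi_i)\,\partial_x\partial_y\mu_i
  +\zeta'_i\,\partial_x^2\mu_i-\zeta_i\,\partial_y^2\mu_i\bigr)
  \pmod{\cP_{d-3}+\cX}.
\]
The three derivatives of~$\mu_i$ in this sum are nonzero multiples of monomials
of degree $d-2$ that are divisible by~$y$. Their $x$-exponents are $I_i-1$,
$I_i-2$ and~$I_i$, so all these monomials are distinct. Hence they are linearly
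independent modulo $\cP_{d-3}+\cX$. As $\bar a\in\cP_{d-3}$
by~\eqref{eq:small}, we obtain $\xi'=\xi$ and $\zeta=\zeta'=0$. With
$f=\sum_i\xi_i\mu_i$, this says
\[
  a\equiv\partial_xf,\qquad a'\equiv\partial_yf\pmod{\cP_{d-2}+\cX}.
\]
The same argument applied to~$\bar b$ gives a polynomial
$h=\sum_j\eta_j\nu_j$ with $b\equiv\partial_xh$ and $b'\equiv\partial_yh$ modulo
$\cP_{d-2}$.

We now evaluate $\bar c$ modulo $E=\cP_{2d-3}+\cQ+\cY$. Every $\Delta_s$ maps
$C_0$ into~$E$, and $(\cP_{d-2}+\cX)B$ and $A\,\cP_{d-2}$ lie in~$E$. The last
term of~$\bar c$ in~\eqref{eq:comm} has degree at most $q+d-2$, so it lies in~$E$
as well. Consequently,
\begin{equation}\label{eq:jac}
  \bar c\equiv\partial_x\form{Z}-\partial_y\form{W}
  +\partial_xf\,\partial_yh-\partial_yf\,\partial_xh\pmod E .
\end{equation}
Fix $i,j$ and consider the monomial
\[
  \tau=x^{I_i+J_j-1}\,y^{2d-1-I_i-J_j}.
\]
It has degree $2d-2$, it is divisible by~$x$, and its $y$-exponent is at least
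$7q-1$. So it occurs in no element of~$E$ and, by~\eqref{eq:small}, not
in~$\bar c$. It does not occur in $\partial_y\form{W}$ either, since all
$x$-exponents there are multiples of~$3$. Its coefficient in
$\partial_x\form{Z}$ is $d(J_j-I_i)Z_{ij}$. As the sums $I_i+J_j$ are distinct,
its coefficient in $\partial_xf\,\partial_yh-\partial_yf\,\partial_xh$ is
\[
  \xi_i\eta_j\bigl(I_i(d-J_j)-(d-I_i)J_j\bigr)=-d(J_j-I_i)\,\xi_i\eta_j .
\]
Thus~\eqref{eq:jac} gives $Z_{ij}=\xi_i\eta_j$ for all $i,j$, and $F$~is
satisfiable by Lemma~\ref{lem:matrix}. This proves Claim~\ref{cl:sound}.

Since $q>p/16$ and $q\ge2$, the second property in the theorem follows.
\end{proof}

In the next two corollaries we may assume that $m$, and hence~$p$, exceeds any
given constant, because we can add clauses on fresh variables.

\begin{corollary}\label{cor:four}
For each fixed $r\ge4$, \Reg\ is \NP-complete for $p$-groups of degree~$p^r$,
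where $p$ ranges over the primes. It is also \NP-complete to decide whether a
transitive group of degree~$N^2$ has a regular subgroup isomorphic to
$\Z_N\times\Z_N$.
\end{corollary}

\begin{proof}
The second statement is immediate from Theorem~\ref{th:four}. For the first, let
$G\times\Z_p^{r-4}$ act on $\Omega\times\Z_p^{r-4}$. If $G$ has a regular
subgroup, then so does the product. Conversely, a regular subgroup of the product
projects onto a transitive subgroup of~$G$ of order at most~$p^r$. For
$p\ge16r$, this implies that $F$~is satisfiable.
\end{proof}

\begin{corollary}\label{cor:approx}
It is \NP-hard to approximate the least order of a transitive subgroup of a given
transitive group of degree~$n$ within a factor of~$2^{n^{1/4}}$.
\end{corollary}

\begin{proof}
In Theorem~\ref{th:four} we have $n=p^4$, and the least order is either $p^4$ or
greater than $p^{2+p/16}$. The ratio exceeds $2^p$ for large~$p$.
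\end{proof}

\subsection{Groups of degree at most $p^3$}

We finally show that the exponent~$4$ is best possible. We use Kantor's
theorem~\cite{Kan}, which rests on the classification of finite simple groups: a
Sylow $p$-subgroup of a permutation group given by generators can be computed in
polynomial time. Centers and kernels of actions can be computed in polynomial
time as well~\cite{Luks}.

\begin{theorem}\label{th:three}
For transitive groups of degree $p^r$ with $p$ prime and $r\le3$, one can decide
\Reg\ in polynomial time, and find a regular subgroup if there is one.
\end{theorem}

\begin{proof}
Compute a Sylow $p$-subgroup~$P$ of the input group. It is transitive, because
the degree is a power of~$p$. Every regular subgroup is conjugate to a subgroup
of~$P$, so we may search in~$P$. If $r=1$, then $P$~is regular. Otherwise choose
a central element $z\in P$ of order~$p$. It has no fixed points, and we call its
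orbits \emph{blocks}. If $r=2$, choose $g\in P$ that moves a block. Then
$\langle g,z\rangle$ is abelian and transitive, and hence regular.

Let $r=3$. Let $\bar P$ be the group induced on the $p^2$ blocks, and let $N$ be
the kernel of this action. An element of~$P$ that preserves a block acts on it as
a power of~$z$. Therefore $N$~is a subspace of $\F_p^{p^2}$, with one coordinate
per block, and $P$ acts on~$N$ by permuting the coordinates.

\begin{claim}
We can list at most $2p$ transitive subgroups of~$\bar P$, each of order $p^2$
or~$p^3$, such that the image of every regular subgroup of~$P$ is conjugate
in~$\bar P$ to one of them.
\end{claim}
Choose a central element $\bar z\in\bar P$ of order~$p$, and let $L$ be the
kernel of the action of~$\bar P$ on the $p$~orbits of~$\bar z$. The quotient
$\bar P/L$ has order~$p$; fix $\tau\in\bar P\setminus L$. As above, $L$~is a
nonzero subspace of~$\F_p^p$, and $\tau$ permutes the coordinates cyclically. So
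$L$~is a submodule of $\F_p[t]/(t-1)^p$. It follows that $L$ has exactly one
$\tau$-invariant subspace~$L_i$ of each dimension $i\le\dim L$, that
$L_1=\langle\bar z\rangle$, and that $[L,\tau]$ has index~$p$ in~$L$.

The image~$S$ of a regular subgroup is transitive and has order $p^2$ or~$p^3$.
It contains an element $\tau\lambda$ with $\lambda\in L$, and $S\cap L$ is a
$\tau$-invariant subspace of dimension $i\in\{1,2\}$. Hence
$S=\langle\tau\lambda,L_i\rangle$. Conjugation by elements of~$L$ preserves~$L_i$
and changes~$\lambda$ by an arbitrary element of $[L,\tau]$. So we let $\lambda$
run through coset representatives of $[L,\tau]$ in~$L$, and list those groups
$\langle\tau\lambda,L_i\rangle$ that have order~$p^{i+1}$. They are transitive, as
they contain $\bar z$ and an element outside~$L$. This proves the claim.

It remains to decide, for each listed group~$S$, whether it is the image of a
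regular subgroup $R\le P$. If $|S|=p^3$, then $R\cap N=1$. If $|S|=p^2$, then
$R\cap N$ is a normal subgroup of order~$p$ in the $p$-group~$R$, and so it is
central in~$R$. Since $S$ is transitive on the coordinates, it consists of
constant vectors, that is, $R\cap N=\langle z\rangle$. Let $N'$ be $1$ or
$\langle z\rangle$ accordingly.

Fix a preimage $\hat s\in P$ of each $s\in S$. The subgroups with image~$S$ that
meet~$N$ in~$N'$ are exactly the sets $\bigcup_{s\in S}\hat s\,n_sN'$, where the
elements $n_s\in N$ satisfy
\[
  \bigl(\widehat{st}\bigr)^{-1}\hat s\,\hat t\cdot
  n_s^{\hat t}\,n_t\,n_{st}^{-1}\in N'\qquad\text{for all }s,t\in S.
\]
This is a system of linear equations over~$\F_p$ of polynomial size. Every
solution gives a group of order~$p^3$ that is transitive on the blocks. We
distinguish two cases.
\begin{itemize}
\item If $|S|=p^2$, this group contains~$z$. So it is transitive, and hence
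regular. It suffices to test whether the system has a solution.
\item If $|S|=p^3$, fix a block and a generator~$s_0$ of its stabilizer in~$S$,
which has order~$p$. A solution gives a regular group if and only if
$\hat s_0n_{s_0}$ acts nontrivially on this block. It acts there as a power
of~$z$ whose exponent is an affine function of~$n_{s_0}$. Gaussian elimination
finds a solution on which this function is nonzero, if one exists.\qedhere
\end{itemize}
\end{proof}

\end{document}
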